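\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\Xint#1{\mathchoice{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}{\XXint\scriptstyle\scriptscriptstyle{#1}}{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\grad}{\nabla^s_p}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{defin}{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remark on systems}

\title[Calder\'on--Zygmund theory for measurable kernels]{Calder\'on--Zygmund theory for fractional $p$-Laplace equations with merely measurable kernels}
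\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider equations of fractional $p$-Laplace type whose kernel coefficient is only assumed to be measurable and symmetric, with values in $[\lambda^{-1},\lambda]$. We prove that Calder\'on--Zygmund regularity holds for all exponents if $\lambda^2\le cp$, and that for large $p$ it fails if $\lambda^2\ge Cp$. Thus for any ellipticity ratio, no continuity or small oscillation of the kernel is needed once $p$ is large. We also find the asymptotics of the optimal H\"older exponent for such kernels. For $s<1/2$ we obtain regularity for systems as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Basic setting}
This paper concerns the interior regularity of weak solutions $u:\R^n\to\R^N$ of
\begin{equation}\label{eq}
L_Au=L_Dg+f\quad\text{in }\Omega,
\end{equation}
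where $\Omega\subset\R^n$ is open, $n,N\ge1$, $s\in(0,1)$, $p\ge2$ and
\[
L_Au(x)=2\,\mathrm{p.v.}\int_{\R^n}A(x,y)\frac{J(u(x)-u(y))}{|x-y|^{n+sp}}\,dy,\qquad J(a)=|a|^{p-2}a .
\]
The question is what must be assumed about $A$ in order to pass from the energy exponent $p$ to an arbitrary exponent $q<\infty$. For $\lambda\ge1$, let $\mathcal L_0(\lambda)$ consist of the measurable functions $A:\R^n\times\R^n\to\R$ with
\[
\lambda^{-1}\le A(x,y)=A(y,x)\le\lambda\quad\text{almost everywhere.}
\]
We call $\lambda^2$ the ellipticity ratio. The coefficient $D$ in \eqref{eq} is any bounded measurable function. The role of the gradient is played by the $s$-gradient of exponent $p$,
\[
\grad u(x)=\left(\int_{\R^n}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dy\right)^{1/p}.
\]
We always have $sp>n$, so that functions in $W^{s,p}_{\loc}$ have representatives in $C^{s-n/p}_{\loc}$. Put
\[
\mathcal E_A(u,\varphi)=\int_{\R^n}\int_{\R^n}A(x,y)\frac{J(u(x)-u(y))\cdot(\varphi(x)-\varphi(y))}{|x-y|^{n+sp}}\,dy\,dx .
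\]

\begin{defin}
Let $f\in L^1_{\loc}(\Omega)$ and $\grad g\in L^p_{\loc}(\Omega)$. A function $u\in W^{s,p}_{\loc}(\Omega)$ with $\int_{\R^n}|u|^{p-1}(1+|y|)^{-n-sp}dy<\infty$ is a weak solution of \eqref{eq} if
\[
\mathcal E_A(u,\varphi)=\mathcal E_D(g,\varphi)+\int_\Omega f\cdot\varphi\,dx
\]
for every $\varphi\in W^{s,p}(\R^n;\R^N)$ with compact support in $\Omega$.
\end{defin}

\subsection{Previous results}
For $p=2$, Nowak \cite{Now} proved regularity in the Bessel potential spaces $H^{s,q}$ for all $q\in(2,\infty)$ when $A$ is translation invariant. Later work treated H\"older continuous \cite{MSY}, continuous \cite{FMSY} and VMO coefficients \cite{NowVMO}. For $p\ge2$ and $A\equiv1$, Brasco, Lindgren and Schikorra \cite{BLS} obtained every H\"older exponent below $\min\{sp/(p-1),1\}$. Building on this, Diening and Nowak \cite{DN} and Byun and Kim \cite{BK} proved Calder\'on--Zygmund estimates for coefficients whose mean oscillation near the diagonal is small. Sen and Sk \cite{SS} recently covered $1<p<2$. In all of these results the kernel is translation invariant, or close to such a kernel at small scales.

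Much less is known for a general $A\in\mathcal L_0(\lambda)$. Scalar solutions are H\"older continuous \cite{DKP}, and they gain a small, unspecified amount of integrability and differentiability \cite{BR,KMS,Sch,LS}. For second-order equations this is the end of the theory, because of the example of Meyers \cite{Mey}. Balci, Diening, Kassmann and Lee \cite{BDKL} have constructed nonlocal versions of that example for $p=2$. For nonlinear nonlocal systems of quadratic growth, a partial regularity theory is developed in \cite{DMN}.

\subsection{Main results}
We show that the obstruction found by Meyers disappears when $p$ is large compared to the ellipticity ratio.

\begin{thm}\label{mainCZ}
\emph{(Calder\'on--Zygmund regularity for measurable kernels)}\newline
Let $N=1$. There is $c=c(n,s)>0$ with the following property. Assume that
\[
\lambda^2\le c\,p,\qquad A\in\mathcal L_0(\lambda).
\]
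Let $q\in(p,\infty)$ and $f\in L^m_{\loc}(\Omega)$, where $m>1$ and $\frac1m\le\frac{p-1}q+\frac sn$.
\begin{enumerate}[label=(\roman*)]
\item Every weak solution of $L_Au=f$ in $\Omega$ belongs to $H^{s,q}_{\loc}(\Omega)$, and hence to $W^{s,q}_{\loc}(\Omega)$.
\item If $u$ is a weak solution of \eqref{eq} with $\grad u\in L^p_{\loc}(\Omega)$, then
\[
\grad g\in L^q_{\loc}(\Omega)\implies\grad u\in L^q_{\loc}(\Omega).
\]
\end{enumerate}
If $s<1/2$ and $\varepsilon\in(0,1)$, then (i) and (ii) hold for all $N\ge1$ provided that $\lambda^2\le c(n,s,\varepsilon)\,p^{1-\varepsilon}$.
\end{thm}

The condition in the scalar case is optimal up to the value of the constant.

\begin{thm}\label{mainsharp}
\emph{(Sharpness of the threshold)}\newline
Let $N=1$. There is $C=C(n,s)$ such that for $p\ge C$ and $\lambda^2\ge C\,p$ there exist $A\in\mathcal L_0(\lambda)$ and a weak solution of $L_Au=0$ in $\R^n$ with $\grad u\in L^p_{\loc}(\R^n)$, but
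\[
u\notin H^{s,q}_{\loc}(\R^n)\quad\text{and}\quad\grad u\notin L^q_{\loc}(\R^n)\qquad\text{for all sufficiently large }q<\infty .
\]
\end{thm}

Both theorems come from a two-sided estimate for the best H\"older exponent in the class $\mathcal L_0(\lambda)$.

\begin{thm}\label{mainHol}
\emph{(The optimal H\"older exponent)}\newline
Let $0<\theta_0\le\theta\le\theta_1<n$ and
\begin{equation}\label{gamma}
\gamma=\frac{sp-\theta}{p-1}=s+\frac{s-\theta}{p-1}.
\end{equation}
There are $c_*,C_*>0$, depending only on $n,s,\theta_0,\theta_1$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Assume that
\begin{equation}\label{cases}
N=1,\qquad\text{or}\qquad s<\tfrac12\ \text{ and }\ \theta_1<s .
\end{equation}
If $\lambda^2\le c_*p^{\theta/s}$ and $A\in\mathcal L_0(\lambda)$, then every weak solution of $L_Au=0$ in $B_4$ satisfies
\[
[u]_{C^\gamma(B_{1/2})}\le C(n,N,s,p,\lambda,\theta)\left(\int_{\R^n}\frac{|u(y)|^{p-1}}{(1+|y|)^{n+sp}}\,dy\right)^{\frac1{p-1}}.
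\]
\item If $p\ge C_*$ and $\lambda^2\ge C_*p^{\theta/s}$, then for some $A\in\mathcal L_0(\lambda)$ the equation $L_Au=0$ in $\R^n$ has a scalar weak solution with $|u(x)|\le2|x|^\gamma$ that is not of class $C^{\gamma'}$ near $0$ for any $\gamma'>\gamma$.
\end{enumerate}
\end{thm}

\begin{remark}
Let $\alpha(p,\lambda)$ be the supremum of the H\"older exponents shared by all scalar solutions of $L_Au=0$ with $A\in\mathcal L_0(\lambda)$. If $\lambda^2=p^a$ and $a$ stays in a compact subset of $(0,n/s)$, then Theorem \ref{mainHol} gives
\[
\alpha(p,\lambda)=s+\frac{s(1-a)}{p-1}+O\Big(\frac1{p\log p}\Big)\qquad\text{as }p\to\infty .
\]
The term of order $1/p$ is the one that matters. The energy space gives the exponent $s-n/p$, and regularity for all $q$ requires every exponent below $s$.
\end{remark}

\begin{remark}
Solutions also gain differentiability. Theorem \ref{thmBessel} gives $u\in H^{t,q}_{\loc}$ for every $t<\gamma$, under the scaling-critical assumption on $f$. For fixed $\lambda$, $\varepsilon$ and large $p$ this covers $t<s+\frac{(1-\varepsilon)s}{p-1}$, while the range obtained in \cite{DN} for VMO coefficients is $t<s+\frac s{p-1}$. On the other hand, since $\lambda\ge1$, our hypotheses force $p$ to be large in terms of $n$ and $s$. They give no information for $p=2$.
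\end{remark}

\subsection{The approach}
As in \cite{CP,Now}, higher integrability follows from a H\"older estimate with exponent above $s$ for a homogeneous equation. The difference is that we prove this estimate for $L_A$ itself, without freezing the coefficient.

Think of $|u(x)-u(y)|^{p-1}|x-y|^{-n-sp}$ as a force between $x$ and $y$. For large $p$, the only pairs that matter are those for which $|u(x)-u(y)|/|x-y|^s$ is almost maximal. Suppose that $x$ is pulled down by such a point at distance $r$. Since $t\mapsto t^s$ is strictly subadditive, no point at a comparable distance can pull $x$ up in the same way. This mechanism is familiar from the H\"older infinity Laplacian of Chambolle, Lindgren and Monneau \cite{CLM}. We quantify it and find that the opposing force has to come from distances of order $p^{1/s}r$ or more. The coefficient changes forces by at most the factor $\lambda^2$. So the forces can grow only by $C\lambda^2$ while the scale shrinks by $p^{1/s}$, which explains the relation $\lambda^2\approx p^{\theta/s}$.

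To avoid losing powers of $p$, we follow the total force through the scales instead of the H\"older quotient, and we test the equation with a truncation of this force. For systems, ``opposing'' means ``at an obtuse angle'', and the subadditivity of $t^{2s}$ is needed. The exponent $1/2$ appears for the same reason in Minty's extension theorem \cite{Min}. The counterexample is a sequence of nested spikes of alternating sign, in which the growth described above takes place at every step.

\subsection{Notation}
We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $\dashint$ for averages and $t_\pm=\max\{\pm t,0\}$. The letters $c,C$ denote positive constants that may change from line to line. We set
\[
k(z)=|z|^{-n-sp},\qquad k_\rho(z)=\max\{|z|,\rho\}^{-n-sp},
\]
and define the \emph{flux} of $u$ at scale $\rho$ by
\[
F_\rho(x)=F_\rho[u](x)=\int_{\R^n}|u(x)-u(y)|^{p-1}k_\rho(x-y)\,dy .
\]
It is nonincreasing in $\rho$. Up to normalization it is a pointwise version of the excess functional of \cite{KMS2}. If $N=1$, we define $F^+_\rho$ in the same way with $(u(x)-u(y))_+$ in place of $|u(x)-u(y)|$.

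\section{Tools from real analysis}

For $0<\vartheta<n$ let $\mathcal M_\vartheta f(x)=\sup_{r>0}r^\vartheta\dashint_{B_r(x)}|f|$. By the Hardy--Littlewood--Sobolev inequality,
\begin{equation}\label{fracmax}
\mathcal M_\vartheta:L^m(\R^n)\to L^{\widetilde m}(\R^n)\quad\text{is bounded if }1<m<\frac n\vartheta\text{ and }\frac1{\widetilde m}=\frac1m-\frac\vartheta n .
\end{equation}
We recognize Bessel potentials through the following theorem of Stein \cite{Ste}.

\begin{thm}\label{Stein}
Let $0<t<1$ and $2\le q<\infty$. A function $w\in L^q(\R^n)$ belongs to $H^{t,q}(\R^n)$ if and only if $x\mapsto\big(\int_{\R^n}|w(x)-w(y)|^2|x-y|^{-n-2t}dy\big)^{1/2}$ belongs to $L^q(\R^n)$.
\end{thm}

The next lemma is a form of the argument of Caffarelli and Peral \cite{CP}. It is a special case of \cite[Theorem 4.2.3]{Shen}, applied to the square roots of the functions involved.

\begin{lem}\label{Shen}
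Let $1<a<\infty$, $0\le U\in L^1_{\loc}(\Omega)$ and $0\le\Psi\in L^a_{\loc}(\Omega)$. Suppose that for every ball $B$ with $4B\Subset\Omega$ there are $U_B',U_B''\ge0$ such that $U\le U_B'+U_B''$ on $2B$ and
\[
\|U_B'\|_{L^\infty(2B)}\le C\dashint_{4B}(U+\Psi),\qquad\dashint_{2B}U_B''\le C\dashint_{4B}\Psi,
\]
with $C$ independent of $B$. Then $U\in L^a_{\loc}(\Omega)$.
\end{lem}

\section{Preliminary estimates}

The two lemmas of this section are standard for $N=1$, cf.\ \cite{DKP,KMS2}. We include the short proofs in order to cover systems. Here $A\in\mathcal L_0(\lambda)$, $sp>n$, and the constants depend on $n,N,s,p,\lambda$ and $\|D\|_{L^\infty}$.

\subsection{Local boundedness}
\begin{lem}\label{bounded}
If $L_Au=0$ weakly in $B_4$ and $\int_{\R^n}|u|^{p-1}k_1\,dy\le1$, then $\sup_{B_2}|u|\le C$.
\end{lem}

\begin{proof}
Let $2\le\rho<\rho'\le3$ and $S(\rho)=\sup_{B_\rho}|u|<\infty$. Take a cutoff function $\zeta$ with $\zeta=1$ on $B_\rho$, support in $B_{(\rho+\rho')/2}$ and $|\nabla\zeta|\le C/(\rho'-\rho)$. For $a,b\in\R^N$ and $\xi,\eta\ge0$, Young's inequality gives
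\[
J(a-b)\cdot(\xi^pa-\eta^pb)\ge\tfrac14(\xi^p+\eta^p)|a-b|^p-C(|a|^p+|b|^p)|\xi-\eta|^p .
\]
We test with $\zeta^pu$ and use this on $B_{\rho'}\times B_{\rho'}$. For $x\in\operatorname{supp}\zeta$ and $y\notin B_{\rho'}$ we use $|x-y|\ge c(\rho'-\rho)|y|$. Together with the embedding $W^{s,p}(B_\rho)\subset L^\infty(B_\rho)$, this yields
\[
S(\rho)^p\le C\|u\|^p_{W^{s,p}(B_\rho)}\le\frac C{(\rho'-\rho)^{n+p}}\int_{B_{\rho'}}(|u|^p+|u|)\,dx\le\frac{C\,S(\rho')}{(\rho'-\rho)^{n+p}} .
\]
Hence $S(\rho)\le\frac12S(\rho')+C(\rho'-\rho)^{-(n+p)/(p-1)}$, and the usual iteration gives $S(2)\le C$.
\end{proof}

\subsection{The Dirichlet problem}
\begin{lem}\label{comparison}
Let $u$ be a weak solution of \eqref{eq} and let $B\Subset\Omega$ be a ball of radius $r$. There is a weak solution $v$ of $L_Av=0$ in $B$ with $v=u$ outside $B$ and
\begin{equation}\label{comp1}
\frac1{|B|}\int_{\R^n}\big(\grad(u-v)\big)^p\le C\dashint_B(\grad g)^p+C\Big(r^s\dashint_B|f|\Big)^{\frac p{p-1}} .
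\end{equation}
If $g=0$, then also
\begin{equation}\label{comp2}
\sup_{\R^n}|u-v|^{p-1}\le Cr^{sp}\dashint_B|f| .
\end{equation}
\end{lem}

\begin{proof}
Let $X$ be the space of all $w\in W^{s,p}(\R^n;\R^N)$ that vanish outside $B$, with norm $[w]=\|\grad w\|_{L^p(\R^n)}$. Since $(J(a)-J(b))\cdot(a-b)\ge c|a-b|^p$, the continuous map $w\mapsto\mathcal E_A(u+w,\cdot)$ from $X$ to $X^*$ is monotone and coercive. It therefore has a zero $w$, and we put $v=u+w$. Morrey's inequality gives $\sup|w|\le Cr^{s-n/p}[w]$. Testing both equations with $w$, we get
\[
[w]^p\le C\|\grad g\|_{L^p(B)}^{p-1}[w]+Cr^{s-n/p}[w]\int_B|f| ,
\]
and both estimates follow.
\end{proof}

\section{Higher H\"older regularity}

In this section $0<\theta_0\le\theta\le\theta_1<n$, condition \eqref{cases} holds, and
\[
R=p^{1/s}.
\]
If $N=1$ we speak of the \emph{scalar case}, and otherwise of the \emph{vector case}. In sections \ref{secflux} and \ref{sectest}, all constants depend only on $n,s,\theta_0,\theta_1$. In particular they do \emph{not} depend on $p$ or $\lambda$. We take $p$ large in terms of these four parameters, so that for instance $n+sp\le p$. The symbol $o(1)$ denotes a quantity that tends to zero as $p\to\infty$, at a rate depending only on the same parameters.

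\subsection{Functions with controlled flux}\label{secflux}
\begin{defin}
A measurable function $u:\R^n\to\R^N$ is called normalized if it is continuous in $B_R$ and, for all $x\in B_R$,
\begin{equation}\label{normalized}
F_\rho(x)\le3\rho^{-\theta}\quad\text{for }1\le\rho\le3R,\qquad F_\rho(x)\le3\rho^{-n-1}\quad\text{for }0<\rho\le1 .
\end{equation}
\end{defin}

No equation is involved in this definition. The next lemma says that normalized functions are almost $s$-H\"older continuous with constant one.

\begin{lem}\label{almost}
If $u$ is normalized, then $|u(x)-u(y)|\le(1+o(1))\big(|x-y|^s+2/p\big)$ for $x,y\in B_R$.
\end{lem}

\begin{proof}
Let $B=B_{1/R}(y)$ and $\rho=|x-y|+1/R\in[1/R,3R]$. Then $B\subset B_\rho(x)$ and $F_\rho(x)\le3R^{n+1}$, so
\[
\dashint_B|u(x)-u|^{p-1}\le CR^n\rho^{n+sp}F_\rho(x)\le CR^{3n+2}\rho^{s(p-1)} .
\]
Since $(CR^{3n+2})^{1/(p-1)}=1+o(1)$, we obtain $\dashint_B|u(x)-u|\le(1+o(1))(|x-y|^s+1/p)$. Adding the same inequality for $x=y$ gives the claim.
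\end{proof}

We record three more facts about a normalized function $u$. First, fix $R_0\ge2$ with $3R_0^{-\theta_0}\le\frac18$. Since $k_1=k_{R_0}$ outside $B_{R_0}$, \eqref{normalized} and Lemma \ref{almost} give a constant $C_0$ such that for $x\in B_1$,
\begin{equation}\label{near}
\int_{\R^n\setminus B_{R_0}(x)}|u(x)-u(y)|^{p-1}k_1(x-y)\,dy\le\frac18,\qquad\sup_{B_{R_0}(x)}|u-u(x)|\le C_0 .
\end{equation}
Second, the triangle inequality and $n+sp\le p$ imply
\begin{equation}\label{shift}
e^{-p|z|}k_1(y)\le k_1(y-z)\le e^{p|z|}k_1(y),\qquad k(z)\le e^{p|y|/|z|}\,k(z-y).
\end{equation}
Third, let $y\in B_R$ and $\rho\le R$. If $\rho/2\le|z|<\rho$ and $|z|\ge4\max\{|y|,1\}$, then $|z-y|\ge\rho/4\ge1$. Comparing with $F_{\rho/4}(y)$, we get
\begin{equation}\label{shell}
\int_{\{\rho/2\le|z|<\rho,\ |z|\ge4\max\{|y|,1\}\}}|u(z)-u(y)|^{p-1}k(z-y)\,dz\le C\rho^{-\theta}.
\end{equation}

\subsection{The test function}\label{sectest}
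To a function $u$, a weight $\omega\ge0$ and a scale $r>0$ we associate a function $\varphi=\varphi[u,\omega,r]$. In the scalar case it is
\[
\varphi=\big(\omega F_r^+-\tfrac14\big)_+ .
\]
In the vector case we put $\tau=2^{-2/(p-1)}$ and
\[
W(x,v)=\Big(\omega(x)\int_{\R^n}|v-u(y)|^{p-1}k_r(x-y)\,dy\Big)^{\frac2{p-1}},
\]
and define
\[
\varphi(x)=\big(W(x,u(x))-\tau\big)_+\nabla_vW(x,u(x)).
\]
In the vector case $\varphi(x)=0$ unless $\omega(x)F_r(x)>\frac12$. We call $x$ \emph{critical} if $\omega(x)F_r^+(x)>\frac14$ in the scalar case, and if $\omega(x)F_r(x)>\frac12$ in the vector case.

The following proposition is the main step. Part (a) controls the short-range interactions of a critical point. Part (b) says that no admissible coefficient can balance the remaining ones.

\begin{prop}\label{key}
There are $h\in(0,\frac12]$ and $c_*,c_1>0$ such that the following holds whenever $\lambda^2\le c_*p^{\theta/s}$. Let $u$ be normalized, let $|\log\omega(z)|\le|z|$ for $z\in B_1$, let $\varphi=\varphi[u,\omega,1]$, and assume that $0$ is critical. Then $\varphi(0)\ne0$, and:
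\begin{enumerate}[label=(\alph*)]
\item If $|z|<h$, $|\varphi(z)|\le|\varphi(0)|$ and $(u(z)-u(0))\cdot(\varphi(z)-\varphi(0))<0$, then
\[
|u(z)-u(0)|^{p-1}k(z)\le2^{-p}.
\]
\item For every measurable $a:\R^n\to[\lambda^{-1},\lambda]$,
\[
\int_{|z|\ge h}a(z)\,J(u(0)-u(z))\cdot\varphi(0)\,k(z)\,dz\ge\frac{c_1}\lambda|\varphi(0)| .
\]
\end{enumerate}
\end{prop}

Since $\lambda\ge1$, a small $c_*$ makes $p$ as large as we wish. We may assume $u(0)=0$. For (a) it is enough to prove that $|u(z)|\le C|z|^\kappa$ with a fixed $\kappa>s$, for all $z\in B_{1/2}$ that satisfy the other two hypotheses of (a). Indeed, we then choose $h$ with $Ch^{(\kappa-s)/2}\le\frac14$ and get
\[
|u(z)|^{p-1}k(z)\le4^{1-p}|z|^{(p-1)(\kappa-s)/2-n-s}\le2^{-p}.
\]
We also require $h^s\le\frac14$, so that by Lemma \ref{almost}
\begin{equation}\label{smallball}
|u|\le\tfrac12\ \text{ on }B_h,\qquad|u(z)|\le2|z|^s\ \text{ for }h\le|z|<R .
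\end{equation}

\begin{proof}[Proof of Proposition \ref{key} in the scalar case]
Here $\varphi(0)>0$ and $\frac14<F_1^+(0)\le3$. By \eqref{near},
\begin{equation}\label{mass}
\int_{B_{R_0}}u_-^{p-1}k_1\,dy\ge\frac18\ge\frac1{24}F_1^+(0).
\end{equation}

(a) The hypotheses imply $t:=u(z)>0$ and $F_1^+(z)\le e^{|z|}F_1^+(0)$. We have $(t-u)_+\ge u_-$ everywhere, and $(t-u)_+\ge(1+t/C_0)u_-$ on $B_{R_0}$. By \eqref{shift}, \eqref{mass} and the inequality between the arithmetic and geometric means,
\begin{align*}
F_1^+(z)&\ge e^{-p|z|}F_1^+(0)\Big(\frac{23}{24}+\frac1{24}\Big(1+\frac t{C_0}\Big)^{p-1}\Big)\\
&\ge e^{-p|z|}F_1^+(0)\Big(1+\frac t{C_0}\Big)^{\frac{p-1}{24}} .
\end{align*}
Thus $\log(1+t/C_0)\le C|z|$, and so $t\le C|z|$.

(b) By \eqref{smallball} and \eqref{mass}, $\int_{|z|\ge h}u_-^{p-1}k\,dz\ge\frac19$. We claim that
\begin{equation}\label{opposing}
\int_{|z|\ge h}u_+^{p-1}k\,dz\le Cp^{-\theta/s}.
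\end{equation}
The integral in (b) is then at least $(\frac1{9\lambda}-C\lambda p^{-\theta/s})\varphi(0)$, which suffices if $c_*$ is small.

By \eqref{mass} there is $y\in B_{R_0}$ with $u_-(y)^{p-1}k_1(y)\ge c$. With $\ell=\max\{|y|,1\}\in[1,R_0]$ this gives
\[
u(y)\le-(1-o(1))\,\ell^s\le-\tfrac12 .
\]
Let $R_1=(16R_0)^{1/(1-s)}$. We split the integral in \eqref{opposing} into three parts.

If $h\le|z|\le R_1$, then Lemma \ref{almost} and the strict subadditivity of $t^s$ give
\[
u(z)\le(|z|+\ell)^s-\ell^s+o(1)\le(1-c)|z|^s,
\]
because $(|z|,\ell)$ lies in a fixed compact subset of $(0,\infty)^2$. This part contributes at most $C(1-c)^{p}$.

Let $R_1\le|z|<R$ and $u(z)>0$. Lemma \ref{almost} gives $u(z)-u(y)\le2|z|^s$, and therefore
\[
u(z)\le u(z)-u(y)-\tfrac12\le(u(z)-u(y))\big(1-\tfrac14|z|^{-s}\big).
\]
By the choice of $R_1$ we have $|y|/|z|\le\frac1{16}|z|^{-s}$, so \eqref{shift} yields
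\[
u(z)^{p-1}k(z)\le\exp\big(-\tfrac1{16}p|z|^{-s}\big)\,|u(z)-u(y)|^{p-1}k(z-y).
\]
We apply \eqref{shell} with $\rho=2^{-j}R$, for which $p\rho^{-s}=2^{js}$. The contribution of this part is at most
\[
C\sum_{j\ge0}\exp\big(-2^{js}/16\big)\,2^{j\theta}R^{-\theta}\le Cp^{-\theta/s}.
\]

Finally, the set $\{|z|\ge R\}$ contributes at most $F_R(0)\le3p^{-\theta/s}$. This proves \eqref{opposing}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} in the vector case]
Recall that now $s<\frac12$ and $\theta\le\theta_1<s$. If $x\in B_{1/2}$ is critical, then $F_1(x)\ge\frac14$, and \eqref{near} gives
\begin{equation}\label{massv}
\int_{B_{R_0}(x)}|u(x)-u(y)|^{p-1}k_1(x-y)\,dy\ge\frac18 .
\end{equation}

(a) For such $x$ and any $b\in\R^N$, H\"older's inequality shows that
\[
W(x,u(x)+b)\ge\frac{\omega(x)^{\frac2{p-1}}}{F_1(x)^{\frac{p-3}{p-1}}}\int_{\R^n}|u(x)+b-u(y)|^2\,|u(x)-u(y)|^{p-3}k_1(x-y)\,dy .
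\]
Write $G(x)=W(x,u(x))$ and $\xi(x)=\nabla_vW(x,u(x))$. We expand the square and bound the coefficient of $|b|^2$ from below by \eqref{near}, \eqref{massv} and $F_1(x)\le3$. The result is
\begin{equation}\label{convex}
W(x,u(x)+b)\ge G(x)+\xi(x)\cdot b+c|b|^2 .
\end{equation}
Let $z\in B_{1/2}$ and $b=u(z)$. By \eqref{shift}, the ratio $W(z,v)/W(0,v)$ lies between $e^{-3|z|}$ and $e^{3|z|}$. Also $G\le2$ on $B_1$. Hence
\[
W(0,b)\le G(z)+C|z|,\qquad W(z,0)\le G(0)+C|z|.
\]
Suppose that $c|b|^2\ge C|z|$. Then \eqref{convex} at $0$ gives $\xi(0)\cdot b\le G(z)-G(0)$. If $z$ is not critical, then $\varphi(z)=0$ and $G(z)<G(0)$, so $b\cdot(\varphi(z)-\varphi(0))\ge0$. If $z$ is critical, then \eqref{convex} at $z$, with $-b$ in place of $b$, gives $\xi(z)\cdot b\ge G(z)-G(0)$. In that case
\[
b\cdot(\varphi(z)-\varphi(0))=(G(z)-\tau)\,\xi(z)\cdot b-(G(0)-\tau)\,\xi(0)\cdot b\ge(G(z)-G(0))^2\ge0 .
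\]
So the hypotheses of (a) force $|u(z)|\le C|z|^{1/2}$, and $\frac12>s$.

(b) We have $\varphi(0)=\nu Y$ with $\nu>0$ and $Y=-\int|u|^{p-3}u\,k_1\,dy$. Consider the measures
\[
d\mu_1=|u|^{p-2}k_1\,dy,\qquad d\mu_2=1_{\{|z|\ge h\}}|u|^{p-1}k\,dz .
\]
By \eqref{normalized} and $|u|^{p-2}\le1+|u|^{p-1}$, both have mass at most $C$. In particular $|Y|\le C$. Let $\chi(y,z)$ be the cosine of the angle between $u(y)$ and $u(z)$. Then
\[
\int_{|z|\ge h}a(z)J(-u(z))\cdot Y\,k(z)\,dz=\iint a(z)\chi(y,z)\,d\mu_1(y)\,d\mu_2(z).
\]
We will show that
\begin{equation}\label{angles}
\iint\chi_+\,d\mu_1d\mu_2\ge c,\qquad\iint\chi_-\,d\mu_1d\mu_2\le Cp^{-\theta/s}.
\end{equation}
For small $c_*$ the previous integral is then at least $c/(2\lambda)$. This gives both $Y\ne0$ and (b).

Let $Q\ge4R_0/h$ be large and $\varepsilon\in(0,\frac12)$ small, to be fixed in this order. Call $y$ \emph{active} if $h\le|y|<R$ and $|u(y)|\ge(1-\varepsilon)|y|^s$. For both measures, the ball $B_h$ has mass at most $C2^{-p}$, the inactive points of $B_R\setminus B_h$ have mass at most $C(1-\varepsilon)^p$, and $\R^n\setminus B_R$ has mass at most $CR^{-\theta}$. So in \eqref{angles} we only need to consider pairs of active points. On active points $|u|\ge c$, hence $d\mu_1\le C\,d\mu_2$. For the second estimate we may therefore replace $\mu_1$ by $\mu_2$ and assume by symmetry that $|y|\le|z|$.

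Let $y,z$ be active with $|z|\ge Q|y|$ and $\delta:=\chi_-(y,z)>0$. Put $t=(|y|/|z|)^s$. By \eqref{smallball} we have $|u(y)|\ge\frac t4|u(z)|$, so
\[
|u(z)-u(y)|^2\ge|u(z)|^2\Big(1+\frac{\delta t+t^2}{16}\Big).
\]
Together with \eqref{shift} this gives, with an absolute constant $c$,
\[
|u(z)|^{p-1}k(z)\le\exp\big(-cp(\delta t+t^2)+pt^{1/s}\big)\,|u(z)-u(y)|^{p-1}k(z-y).
\]
Since $t^{1/s}\le Q^{2s-1}t^2$ and $2s<1$, we can fix $Q$ so that $t^{1/s}\le ct^2$. Moreover $\delta e^{-cp\delta t}\le C/(pt)\le C|z|^s/p$. For fixed $y$, \eqref{shell} now bounds the integral of $\chi_-(y,\cdot)\,d\mu_2$ over these $z$ by
\[
\frac Cp\sum_{j\ge0}(2^{-j}R)^{s-\theta}\le Cp^{-\theta/s}.
\]

Next let $y,z$ be active with $|y|\le|z|\le Q|y|$. By Lemma \ref{almost} and the strict subadditivity of $t^{2s}$,
\[
2u(y)\cdot u(z)\ge(1-\varepsilon)^2\big(|y|^{2s}+|z|^{2s}\big)-(1+o(1))(|y|+|z|)^{2s}\ge c|z|^{2s}
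\]
if $\varepsilon$ is small in terms of $Q$ and $s$. Hence $\chi(y,z)\ge c$ for these pairs, and the second estimate in \eqref{angles} follows. In particular $\chi\ge c$ for any two active points of $B_{R_0}$. By \eqref{near}, \eqref{smallball} and \eqref{massv}, the active points of $B_{R_0}$ have mass at least $c$ for both measures. This proves the first estimate.
\end{proof}

\subsection{A bound for the flux}
From now on constants may also depend on $N$, $p$ and $\lambda$, unless stated otherwise.

\begin{thm}\label{decay}
Assume \eqref{cases}, $\lambda^2\le c_*p^{\theta/s}$ with $c_*=c_*(n,s,\theta_0,\theta_1)$ small enough, and $A\in\mathcal L_0(\lambda)$. Let $L_Au=0$ weakly in $B_{r_0}(x_0)$, let $b\in\R^N$, and put $E=\int_{\R^n}|u(y)-b|^{p-1}k_{r_0}(x_0-y)\,dy$. Then
\[
F_\rho(x)\le C\Big(\frac{r_0}\rho\Big)^\theta E\quad\text{for }x\in B_{r_0/8}(x_0),\ \rho\le r_0,\qquad[u]^{p-1}_{C^\gamma(B_{r_0/8}(x_0))}\le Cr_0^\theta E .
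\]
\end{thm}

\begin{proof}
By scaling we may assume $x_0=0$, $r_0=4$, $b=0$ and $\int|u|^{p-1}k_1\le1$. Lemma \ref{bounded} gives $\Gamma=\Gamma(n,N,s,p,\lambda)$ with
\begin{equation}\label{crude}
F_\rho(x)\le\Gamma\rho^{-sp}\qquad\text{for }x\in B_1,\ \rho\le1 .
\end{equation}
Let $\beta=sp-\theta\le p-1$ and $d(x)=(1-|x|)_+$. For $\delta\in(0,1)$ set
\[
w(\rho)=\min\{\rho^\theta,\delta^{-1}\rho^{n+1}\},\qquad M=\sup_{x\in B_1,\ 0<\rho\le1}d(x)^\beta w(\rho)F_\rho(x).
\]
Since $u\in C^{s-n/p}(B_2)$, we have $F_\rho\le C(u)\rho^{-n-1}$ on $B_1$, so $M<\infty$. We claim that
\begin{equation}\label{claim}
M\le4\Gamma(pR)^\beta .
\end{equation}

Suppose not. Choose $r\in(0,1]$ such that the weight $\omega=d^\beta w(r)/M$ satisfies $\sup\omega F_r>\frac12$. In the scalar case we may replace $u$ by $-u$, and so assume $\sup\omega F_r^+>\frac14$. Let $\varphi=\varphi[u,\omega,r]$. The critical points form a nonempty open set $\mathcal C\Subset B_1$. The function $\varphi(x)$ depends in a locally Lipschitz way on $(x,u(x))$ and vanishes outside $\mathcal C$. It is therefore an admissible test function.

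Fix $x\in\mathcal C$. By \eqref{crude} we have $M/4<\Gamma(d(x)/r)^\beta$, and thus $d(x)>pRr$. Define
\[
\widetilde u(z)=\big(\omega(x)r^{-sp}\big)^{\frac1{p-1}}u(x+rz),\qquad\widetilde\omega(z)=\frac{\omega(x+rz)}{\omega(x)} .
\]
For $|z|<R$ and $\rho\le3R$ we have $d(x+rz)\ge(1-\frac1p)d(x)$ and $r\rho\le1$, so
\[
F_\rho[\widetilde u](z)=\omega(x)F_{r\rho}[u](x+rz)\le\Big(1-\frac1p\Big)^{-\beta}\frac{w(r)}{w(r\rho)}\le3\max\{\rho^{-\theta},\rho^{-n-1}\}.
\]
Hence $\widetilde u$ is normalized. Also $|\log\widetilde\omega(z)|\le2\beta|z|/(pR)\le|z|$ on $B_1$. The function $\varphi[\widetilde u,\widetilde\omega,1]$ is a positive multiple of $\varphi(x+r\,\cdot)$, and $0$ is critical for it. We apply Proposition \ref{key} and scale back. For almost every $x\in\mathcal C$, part (b) gives
\[
\int_{|x-y|\ge hr}A(x,y)J(u(x)-u(y))\cdot\varphi(x)\,k(x-y)\,dy\ge\frac{c_1}\lambda\,\frac{|\varphi(x)|}{\omega(x)} .
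\]
Let $\Sigma_x$ be the set of $y\in B_{hr}(x)$ with $|\varphi(y)|\le|\varphi(x)|$ and $(u(x)-u(y))\cdot(\varphi(x)-\varphi(y))<0$. Part (a) gives
\[
\int_{\Sigma_x}|u(x)-u(y)|^{p-1}k(x-y)\,dy\le\frac{2^{-p}|B_1|}{\omega(x)} .
\]
Now split $\mathcal E_A(u,\varphi)$ at $|x-y|=hr$. By symmetry, the long-range part is twice the integral over $x\in\mathcal C$ of the first of these two expressions. If the integrand is negative at a short-range pair, then after exchanging the two points if necessary we have $x\in\mathcal C$ and $y\in\Sigma_x$. Consequently
\[
0=\mathcal E_A(u,\varphi)\ge\Big(\frac{2c_1}\lambda-4\lambda\,2^{-p}|B_1|\Big)\int_{\mathcal C}\frac{|\varphi|}\omega\,dx .
\]
The bracket is positive, because $\lambda^2\le p^{n/s}$ and $p$ is large. The integral is positive, because $\varphi\ne0$ on $\mathcal C$. This contradiction proves \eqref{claim}.

Letting $\delta\to0$ we get $F_\rho\le C\rho^{-\theta}$ on $B_{1/2}$ for $\rho\le1$, and by monotonicity for $\rho\le4$. For $x,y\in B_{1/2}$ and $\rho=|x-y|$, averaging over $B_\rho(x)\cap B_\rho(y)$ gives
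\[
|u(x)-u(y)|^{p-1}\le C\rho^{sp}\big(F_\rho(x)+F_\rho(y)\big)\le C\rho^{\gamma(p-1)} .\qedhere
\]
\end{proof}

\section{Higher integrability}

Throughout this section $N,s,p,\lambda,\theta$ and $A$ are as in Theorem \ref{decay}, and $\gamma$ is given by \eqref{gamma}.

\subsection{Regularity in Bessel potential spaces}
We first bound the flux by a maximal function of the data, following the scheme of \cite{DN}.

\begin{lem}\label{pointwise}
Let $L_Au=f$ weakly in $\Omega$, $B_{r_0}(x)\Subset\Omega$ and $\vartheta>\theta$. Then, with $C$ depending also on $\vartheta$,
\[
\sup_{r\le r_0}r^\vartheta F_r(x)\le Cr_0^\vartheta F_{r_0}(x)+C\sup_{r\le r_0}r^\vartheta\dashint_{B_r(x)}|f| .
\]
\end{lem}

\begin{proof}
Let $r\le r_0$ and $\varepsilon\in(0,1)$, and let $v$ be given by Lemma \ref{comparison} in $B_r(x)$. We use \eqref{comp2}, the identity $\int k_\rho=C\rho^{-sp}$, and Theorem \ref{decay} for $v$ with $b=u(x)$. This gives
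\[
F_{\varepsilon r}[u](x)\le CF_{\varepsilon r}[v](x)+C_\varepsilon\dashint_{B_r(x)}|f|\le C\varepsilon^{-\theta}F_r[u](x)+C_\varepsilon\dashint_{B_r(x)}|f| ,
\]
where $C$ does not depend on $\varepsilon$. Choose $\varepsilon$ with $C\varepsilon^{\vartheta-\theta}\le\frac12$ and iterate along the radii $\varepsilon^jr_0$. The other radii are covered by the monotonicity of $F_r$.
\end{proof}

\begin{thm}\label{thmBessel}
Let $0<t<\gamma$, $m>1$ and $q\in(0,\infty)$ satisfy
\[
\frac{p-1}q=\frac1m-\frac{sp-t(p-1)}n .
\]
If $L_Au=f$ weakly in $\Omega$ and $f\in L^m_{\loc}(\Omega)$, then $u\in H^{t,q}_{\loc}(\Omega)$.
\end{thm}

\begin{proof}
Put $\theta_t=sp-t(p-1)$. Then $\theta<\theta_t<n/m$ and $q>p-1\ge2$. Fix $\vartheta\in(\theta,\theta_t)$. After shrinking $\Omega$ we may assume $f\in L^m(\R^n)$. Let $B\Subset\Omega$ be a ball and $r_0<\operatorname{dist}(B,\partial\Omega)$. Both $u$ and $F_{r_0}$ are bounded on $B$. By \eqref{fracmax}, the function $G=1+\mathcal M_\vartheta f$ lies in $L^{\widetilde m}(B)$, where $n/\widetilde m=n/m-\vartheta$. We apply Lemma \ref{pointwise} with the exponents $\vartheta$ and $n/m$. For $x\in B$ and $r\le r_0$ we obtain
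\begin{align*}
r^{-t}\Big(\dashint_{B_r(x)}|u-u(x)|^2\Big)^{\frac12}&\le C\big(r^{\theta_t}F_r(x)\big)^{\frac1{p-1}}\\
&\le C\min\big\{r^{\theta_t-\vartheta}G(x),\,r^{\theta_t-n/m}\big\}^{\frac1{p-1}},
\end{align*}
with $C$ independent of $x$ and $r$. We sum the squares over $r=2^{-j}r_0$ and split the sum at $r=G(x)^{-\widetilde m/n}$. This gives
\[
\Big(\int_{B_{r_0}(x)}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2t}}\,dy\Big)^{\frac12}\le CG(x)^{\widetilde m/q}.
\]
Let $\zeta\in C_c^\infty(B)$. The square function of $\zeta u$ in Theorem \ref{Stein} is then at most $CG^{\widetilde m/q}$ in $B$, and at most $C(1+|x|)^{-(n+2t)/2}$ outside $B$. It belongs to $L^q(\R^n)$, so $\zeta u\in H^{t,q}(\R^n)$.
\end{proof}

\subsection{Higher integrability of the $s$-gradient}
\begin{lem}\label{gradbound}
Let $\theta<s$. If $L_Av=0$ weakly in $B_r(x)$, then $(\grad v(x))^p\le C\dashint_{B_r(x)}(\grad v)^p$.
\end{lem}

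\begin{proof}
We may assume $B_r(x)=B_1$, $\int_{B_1}v=0$ and $\int_{B_1}(\grad v)^p\le1$. For $z\in B_1$ we have $k_1(y)\le Ck(y-z)$, so Jensen's inequality gives
\[
\int_{\R^n}|v|^pk_1\,dy\le\dashint_{B_1}\int_{\R^n}|v(y)-v(z)|^pk_1(y)\,dy\,dz\le C .
\]
By Theorem \ref{decay}, $[v]_{C^\gamma(B_{1/8})}\le C$, and hence also $|v(0)|\le C$. Since $\gamma>s$,
\[
(\grad v(0))^p\le C\int_{B_{1/8}}|y|^{(\gamma-s)p-n}\,dy+C\int_{\R^n}(1+|v|^p)k_1\,dy\le C .\qedhere
\]
\end{proof}

\begin{thm}\label{thmgrad}
Let $\theta<s$, $q\in(p,\infty)$, $1<m<n/s$ and $\frac1m\le\frac{p-1}q+\frac sn$. Let $u$ be a weak solution of \eqref{eq} with $\grad u\in L^p_{\loc}(\Omega)$, $\grad g\in L^q_{\loc}(\Omega)$ and $f\in L^m_{\loc}(\Omega)$. Then $\grad u\in L^q_{\loc}(\Omega)$.
\end{thm}

\begin{proof}
Again we may assume $f\in L^m(\R^n)$. Put
\[
U=(\grad u)^p,\qquad\Psi=(\grad g)^p+(\mathcal M_sf)^{\frac p{p-1}} .
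\]
By \eqref{fracmax}, $\Psi\in L^{q/p}_{\loc}(\Omega)$. Given a ball with $4B\Subset\Omega$, take $v$ from Lemma \ref{comparison} in $4B$, and set $U_B'=2^p(\grad v)^p$ and $U_B''=2^p(\grad(u-v))^p$. Then $U\le U_B'+U_B''$, and \eqref{comp1} gives $\dashint_{4B}U_B''\le C\dashint_{4B}\Psi$. Lemma \ref{gradbound}, applied at each point of $2B$, gives
\[
\sup_{2B}U_B'\le C\dashint_{4B}(\grad v)^p\le C\dashint_{4B}(U+\Psi).
\]
Lemma \ref{Shen} with $a=q/p$ completes the proof.
\end{proof}

\section{A self-similar counterexample}\label{secex}

In this section $N=1$ and $0<\theta_0\le\theta\le\theta_1<n$. Constants and $o(1)$ depend only on $n,s,\theta_0,\theta_1$, and $p$ is large. We write $X\approx Y$ if $cY\le X\le CY$. We first define the solution and then construct a coefficient for it.

\subsection{The solution}
Fix $\sigma\in(s,1)$ with $\sigma\theta_1<ns$. Let $\gamma=s+O(1/p)$ be given by \eqref{gamma}, and put $P=p^{1/\gamma}$. Then
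\begin{equation}\label{P}
P^\gamma=p\le P^\sigma,\qquad P^\theta\approx p^{\theta/s},\qquad p^{-n/\sigma}\le P^{-\theta}.
\end{equation}
Define an increasing function $U$ on $[1/P,1]$ by
\[
U(t)=\begin{cases}\alpha(t^\sigma-P^{-\sigma})-1/p,&1/P\le t\le1/2,\\ t^\gamma,&1/2\le t\le1,\end{cases}
\]
where $\alpha=2^{\sigma-\gamma}+O(1/p)$ is chosen to make $U$ continuous. Extend $U$ continuously to $[0,\infty)$ by $U(Pt)=-pU(t)$, and let $u(x)=U(|x|)$. Checking $1/P\le|x|\le1$ and rescaling, we find
\begin{equation}\label{growth}
|u(x)|\le(1+C/p)|x|^\gamma,\qquad u(x)=(-1)^j|x|^\gamma\ \text{ on }S_j:=\{P^j/2\le|x|\le P^j\},\quad j\in\mathbb Z .
\end{equation}
We also have
\begin{equation}\label{flat}
|U|\le1/p\ \text{ on }[0,1/P],\qquad U(t)=1-\alpha P^{\gamma-\sigma}(t^\sigma-1)\ \text{ on }[1,P/2].
\end{equation}
Fix $R_0\ge2$ with $(R_0-1)^{s/2}\ge8$, and let
\[
Z=\{R_0/P<|x|\le R_0\}.
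\]
The sets $P^jZ$, $j\in\mathbb Z$, form a partition of $\R^n\setminus\{0\}$. Moreover $S_j\subset P^jZ$, and $|u|\le1$ on $Z$. The quotient $b(x,y)=|u(x)-u(y)|/|x-y|^\gamma$ satisfies $b(Px,Py)=b(x,y)$ and
\begin{equation}\label{density}
|u(x)-u(y)|^{p-1}k(x-y)=b(x,y)^{p-1}|x-y|^{-n-\theta}.
\end{equation}

\begin{lem}\label{forces}
For $x\in Z$,
\begin{align*}
\int_{\R^n}(u(y)-u(x))_+^{p-1}k(x-y)\,dy&\le Ce^{-cp|x|^\sigma}+CP^{-\theta},\\
\int_{\R^n}(u(y)-u(x))_-^{p-1}k(x-y)\,dy&\le CP^{-\theta}.
\end{align*}
Moreover, for $x\in Z$, $j\in\{1,2\}$ and $y\in S_j$,
\begin{equation}\label{links}
(-1)^jJ(u(y)-u(x))\,k(x-y)\approx P^{-j(n+\theta)} .
\end{equation}
\end{lem}

\begin{proof}
We use \eqref{density} in four regions, which are separated by a large constant $R_1>2R_0$ and a small constant $h$. Since $P$ is at most a fixed power of $p$, exponentially small contributions are bounded by $P^{-\theta}$.

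\emph{Region 1: $|y|\ge P/4$.} Here $|y|^\gamma\ge p/4$ and $|x|/|y|\le C/p$. By \eqref{growth} we get $b\le1+C/p$, so the contribution is at most $CP^{-\theta}$. For $y\in S_1\cup S_2$ the same computation gives $b=1+O(1/p)$, which proves \eqref{links}.

\emph{Region 2: $R_1\le|y|\le P/4$.} By \eqref{flat}, $|u(y)|\le1+\alpha4^{\gamma-\sigma}|y|^\gamma$, and $\alpha4^{\gamma-\sigma}=2^{s-\sigma}+o(1)$. We can thus fix $R_1$ such that $b\le1-c$. The contribution is exponentially small.

\emph{Region 3: $|x-y|\le h$.} On $[1/P,2R_0]$ the $C^\sigma$ seminorm of $U$ is at most $C$. On $[0,1/P]$ its oscillation is at most $2/p$. If $|y|<1/P$, then $|x-y|\ge(R_0-1)/P$, and so $2/p\le\frac14|x-y|^\gamma$. Hence
\[
b\le C|x-y|^{\sigma-\gamma}+\tfrac14\,1_{\{|x-y|\ge1/P\}} .
\]
We fix $h$ so small that the first term is at most $\frac14$. Then $b\le\frac12\min\{1,(P|x-y|)^{\sigma-\gamma}\}$, and the contribution is at most $C2^{-p}P^\theta$.

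\emph{Region 4: $\ell:=|x-y|\ge h$ and $|y|\le R_1$.} Let $t=\min\{|x|,|y|\}$ and $t'=\max\{|x|,|y|\}\le t+\ell$. The function $U$ increases on $[1/P,1]$, and its oscillation on each of $[0,1/P]$ and $[1,R_1]$ is $o(1)$. So if $U(t')\le U(t)$, then $b=o(1)$, and such points give an exponentially small contribution.

Let $U(t')>U(t)$. Then $t\le1$, because $U$ decreases on $[1,R_1]$. The concave nondecreasing function $\psi(t)=\min\{2^{\sigma-\gamma}t^\sigma,t^\gamma,1\}$ satisfies $|U-\psi|\le C/p$ on $[0,1]$ and $U\le\psi$ on $[1,R_1]$. Therefore
\[
U(t')-U(t)\le\psi(t+\ell)-\psi(t)+C/p .
\]
Since $\sigma<1$, there is a constant $t_0\in(0,\frac12)$ such that for $t\le t_0$,
\[
\psi(t+\ell)-\psi(t)\le\ell^\gamma+Ct-t^\sigma\le\ell^\gamma-\tfrac12t^\sigma .
\]
The left-hand side is nonincreasing in $t$, so it is at most $\ell^\gamma-ct^\sigma$ for all $t\le1$. It follows that $b^{p-1}\le Ce^{-cpt^\sigma}$. If $u(y)>u(x)$, then $t=|x|$, and the contribution is at most $Ce^{-cp|x|^\sigma}$. If $u(y)<u(x)$, then $t=|y|$, and by \eqref{P} the contribution is at most $C\int e^{-cp|y|^\sigma}dy\le Cp^{-n/\sigma}\le CP^{-\theta}$.
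\end{proof}

\subsection{The coefficient}
By \eqref{links}, the points of $Z$ are pulled down by $S_1$ and up by $S_2$. We strengthen these two interactions until all forces balance.

\begin{prop}\label{example}
There is a symmetric measurable function $A$ with $1\le A\le CP^\theta$ such that $u$ is a weak solution of $L_Au=0$ in $\R^n$.
\end{prop}

\begin{proof}
Let $C_1\ge1$ and $a\in L^1(Z)$, both to be chosen. Define $A_1$ by $A_1(Px,Py)=A_1(x,y)$ and
\[
A_1(x,y)=a(x)1_{S_1}(y)+C_1P^\theta1_{S_2}(y)\qquad\text{for }x\in Z,
\]
and put $A(x,y)=1+A_1(x,y)+A_1(y,x)$. We want the net force
\[
\Phi(x)=\int_{\R^n}A(x,y)J(u(y)-u(x))k(x-y)\,dy
\]
to vanish on $Z$. Let $\Phi_0$ be the same integral with $A\equiv1$. By \eqref{links},
\[
I_j(x):=\int_{S_j}|u(y)-u(x)|^{p-1}k(x-y)\,dy\approx P^{-j\theta}\qquad\text{for }x\in Z,\ j=1,2 .
\]
For $x\in Z$, the value $A_1(y,x)$ is zero unless $x\in S_0$ and $y\in P^{-1}Z\cup P^{-2}Z$. It equals $a(Py)$ on the first of these sets and $C_1P^\theta$ on the second. For such pairs, \eqref{links} and rescaling show that \eqref{density} is at most $C$. Hence on $Z$
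\[
\Phi=\Phi_0-aI_1+C_1P^\theta I_2+Ta+E,
\]
where $T$ is linear, $E$ does not depend on $a$, and
\[
\|Ta\|_{L^\infty(Z)}\le CP^{-n}\|a\|_{L^1(Z)},\qquad|E|\le CC_1P^{\theta-2n}.
\]
So $\Phi=0$ on $Z$ is equivalent to
\begin{equation}\label{fixed}
a=a_0+\frac{Ta}{I_1},\qquad\text{where }a_0=\frac{\Phi_0+C_1P^\theta I_2+E}{I_1}.
\end{equation}
Because $\theta\le\theta_1<n$, we have $(C_1P^\theta I_2+E)/I_1\approx C_1$. By Lemma \ref{forces},
\[
-C\le\Phi_0/I_1\le CP^\theta e^{-cp|x|^\sigma}+C .
\]
We fix the constant $C_1$ so that $a_0\ge1$. Then $a_0\le CP^\theta$, and $\|a_0\|_{L^1(Z)}\le C$ by \eqref{P}. The map $a\mapsto Ta/I_1$ from $L^1(Z)$ to $L^\infty(Z)$ has norm at most $CP^{\theta-n}=o(1)$. A Neumann series therefore gives a solution of \eqref{fixed} with $|a-a_0|\le1$. Thus $0\le a\le CP^\theta$, which gives the bounds for $A$.

Since $\Phi(Px)=-P^{-\theta}\Phi(x)$, we have $\Phi=0$ almost everywhere. The same scaling and Lemma \ref{forces} give
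\[
\int_{\R^n}|u(x)-u(y)|^{p-1}k(x-y)\,dy\le C|x|^{-\theta},
\]
and the right-hand side is locally integrable. As $u$ is locally bounded, it follows that $u\in W^{s,p}_{\loc}(\R^n)$. The condition at infinity in the definition of weak solutions holds by \eqref{growth}, since $\gamma(p-1)<sp$. Test functions are bounded, so Fubini's theorem gives $\mathcal E_A(u,\varphi)=-2\int\Phi\varphi\,dx=0$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{mainHol}]
Part (i) is contained in Theorem \ref{decay}. For (ii), take $u$ and $A$ from section \ref{secex}. By \eqref{P} we have $1\le A\le C_*p^{\theta/s}\le\lambda^2$ for a suitable $C_*$. So $A/\lambda\in\mathcal L_0(\lambda)$, and $u$ solves the equation with this coefficient. The remaining assertions follow from \eqref{growth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainCZ}]
A small $c$ forces $p$ to be large. If $N=1$, we take $\theta_0=s/2$, $\theta_1=s$ and $\theta=s(1-1/\log p)$, so that $p^{\theta/s}=p/e$. For systems we take $\theta_0=\theta_1=\theta=s(1-\varepsilon)$. In both cases $\theta<s$, and the hypotheses of Theorem \ref{decay} hold if $c$ is small enough.

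By decreasing $m$ we can arrange $1<m<n/s$ while keeping $\frac1m\le\frac{p-1}q+\frac sn$. Part (ii) is then Theorem \ref{thmgrad}. Theorem \ref{thmBessel} with $t=s<\gamma$ gives $u\in H^{s,\widetilde q}_{\loc}(\Omega)$, where $\frac{p-1}{\widetilde q}=\frac1m-\frac sn$. Since $\widetilde q\ge q$, and since $H^{s,q}\subset W^{s,q}$ for $q\ge2$, part (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainsharp}]
We apply Theorem \ref{mainHol}(ii) with $\theta_0=s$, $\theta_1=(s+n)/2$ and $\theta=s(1+1/\log p)$. Then $p^{\theta/s}=ep$ and $\gamma<s$. Since $u\in W^{s,p}_{\loc}(\R^n)$ and $|u(x)|\le2|x|^\gamma$, we have $\grad u\in L^p_{\loc}(\R^n)$.

If $u\in H^{s,q}_{\loc}(\R^n)$ with $q>p$, then $u\in C^{s-n/q}_{\loc}(\R^n)$ by the Sobolev embedding. If $\grad u\in L^q_{\loc}(\R^n)$, the same follows from Campanato's criterion, because
\[
\dashint_B\dashint_B|u(x)-u(y)|\,dy\,dx\le Cr^s\dashint_B\grad u\,dx
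\]
for every ball $B$ of radius $r$. Both are impossible for $q>n/(s-\gamma)$.
\end{proof}

\begin{remarks}
We do not know whether Theorem \ref{mainCZ} holds for systems when $s\ge1/2$. For $s>1/2$, two increments at the same point can both have maximal H\"older quotient and still form an obtuse angle, so the proof of \eqref{angles} breaks down. For $s<1/2$, the scalar example is also an example for systems. The critical ellipticity ratio for systems therefore lies between $c_\varepsilon p^{1-\varepsilon}$ and $Cp$.
\end{remarks}

\end{document}
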